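\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{questionalph}{Question}
\renewcommand{\thequestionalph}{\Alph{questionalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
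\newcommand{\TT}{\mathcal{T}}
\newcommand{\Tpw}{\TT_{pw}}
\newcommand{\Tmax}{\TT_{max}}
\newcommand{\set}[2]{\left\{#1:#2\right\}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rk}{rk}

\title[Polish topologies on semigroups of increasing functions]{The semigroup
of increasing functions on a countably infinite linear order has a unique
Polish topology exactly when the order contains the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The increasing functions on a countable linear order form a semigroup, on which
pointwise convergence defines a Polish semigroup topology. We prove that this is
the only such topology if and only if the order is finite or contains a copy of
the rational numbers. In that case, uniqueness holds even if composition is only
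required to be separately continuous; otherwise, there are infinitely many
Polish semigroup topologies. For every countable linear order we determine the
finest second countable topology making composition separately continuous, and
for the rationals we list all such topologies which are $T_1$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The result}

For a linear order $X$, let $\MM_X=\End(X,\leq)$ be the monoid of all increasing
functions $X\to X$; throughout, ``increasing'' is meant in the weak sense. The
\emph{pointwise topology} $\Tpw$ on $\MM_X$ is generated by the sets
$\set{s}{s(x)=y}$. For countable $X$ it is Polish, and it is a \emph{semigroup
topology}, meaning that composition is jointly continuous. Pinsker and
Schindler~\cite{PS} proved that $\MM_\Q$ has no other Polish semigroup topology.
In contrast, Bardyla and Elliott~\cite{BE} found infinitely many on $\MM_\N$ and
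on $\MM_\Z$. This raises the following problem.

\begin{questionalph}\label{q:main}
For which countable linear orders $X$ does $\MM_X$ have a unique Polish
semigroup topology?
\end{questionalph}

We give a complete answer. A linear order is \emph{scattered} if $\Q$ does not
embed into it. A topology on a semigroup is \emph{shift-continuous} if the
multiplication is continuous in each argument separately.

\begin{theoremalph}\label{thm:A}
Let $X$ be a countable linear order.
\begin{enumerate}
\item If $X$ is finite or not scattered, then $\Tpw$ is the only Polish
shift-continuous topology on $\MM_X$. It is even the only second countable
metrisable Baire shift-continuous topology.
\item If $X$ is infinite and scattered, then $\MM_X$ has infinitely many Polish
semigroup topologies.
\end{enumerate}
\end{theoremalph}

For uncountable $X$ there is no Polish shift-continuous topology at all
(Proposition~\ref{prop:coarsest}). The main step towards Theorem~\ref{thm:A} is
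an optimal upper bound which needs neither completeness nor a separation axiom.

\begin{theoremalph}\label{thm:B}
For every countable linear order $X$, there is a second countable semigroup
topology $\Tmax$ on $\MM_X$ which contains every second countable
shift-continuous topology.
\begin{enumerate}
\item If $X$ is not scattered, then $\Tmax$ is generated by $\Tpw$, the set of
maps bounded above, the set of maps bounded below, and the complements of these
two sets.
\item If $X$ is scattered, then $\Tmax$ is the topology of pointwise convergence
for the action of $\MM_X$ on the initial and final segments of $X$, and it is
Polish.
\end{enumerate}
\end{theoremalph}

For the rationals, we also determine everything between $\Tpw$ and $\Tmax$.

\begin{theoremalph}\label{thm:C}
There are exactly $\aleph_0$ second countable $T_1$ shift-continuous topologies
on $\MM_\Q$, namely those of Proposition~\ref{prop:patterns}. All of them are
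Hausdorff semigroup topologies.
\end{theoremalph}

\subsection{Context}

Uniqueness of the Polish semigroup topology is known for the full transformation
monoid $\N^\N$, where shift-continuity suffices~\cite{MMP,EJMMMP}, and for the
endomorphism monoids of several homogeneous structures such as the random
graph~\cite{EJMPP}; see~\cite{MP} for a survey. The work closest to ours
is~\cite{PS} and~\cite{BE}. The former proves Theorem~\ref{thm:A}(i) for $X=\Q$
and jointly continuous topologies. The latter proves Theorem~\ref{thm:A}(ii) for
$X=\N$ and $X=\Z$, and shows that in these two cases there is a finest
\emph{Polish} semigroup topology. Theorem~\ref{thm:C} is in the spirit of the
classification of the Polish semigroup topologies on the symmetric inverse
monoid~\cite{BEMP}. We do not determine the exact number of topologies in
Theorem~\ref{thm:A}(ii).

\subsection{Known technique}

That $\Tpw$ is coarser than the topologies in question is standard. For the
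converse, one usually transfers automatic continuity from the automorphism group
to the monoid by means of Property~\textbf{X}~\cite{EJMMMP,EJMPP}. The proof
in~\cite{PS} does so with a generalisation of that property, starting from the
theorem of Rosendal and Solecki on $\Aut(\Q,\leq)$~\cite{RS}. This route is not
available for Question~\ref{q:main}, because a non-scattered order can be rigid.
Property~$\mathbb{XX}$ from~\cite{BE} dispenses with automorphisms, but it yields
continuity only for Borel measurable homomorphisms into regular topological
semigroups.

\subsection{The proof}

Our basic tool, the Branching Lemma~\ref{lem:branching}, rests on the fact that
an uncountable second countable space has a non-isolated point. We index pairs
$a_\xi,b_\xi$ of elements by the branches $\xi$ of the binary tree and obtain
\emph{some} convergent sequence of such pairs. Only afterwards do we choose an
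element $h$ such that $a_\xi hb_\xi$ runs through a prescribed sequence along
these branches. The idea is related to the use of almost disjoint families in
proofs of the small index property and of automatic continuity~\cite{DNT,RS}.

We apply this lemma twice. The first application concerns a dense order with
endpoints. The second concerns changes of a map on the tail of a segment without
greatest element; here, Landraitis' well-quasi-ordering theorem~\cite{Lan}
provides the room for the construction. Three ideas are taken from~\cite{PS}: the
boundedness types, the passage from density of the surjections to the pointwise
topology, and the removal of the boundedness types by regularity and Baire's
theorem. The main results of~\cite{PS,RS,BE} are not used, so we obtain in
particular a new proof of the theorem of Pinsker and Schindler.

Section~\ref{sec:prelim} collects notation and known facts. In
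Section~\ref{sec:strategy} we define $\Tmax$ and reduce Theorems~\ref{thm:A}
and~\ref{thm:B} to four propositions, which are proved in
Sections~\ref{sec:branching}--\ref{sec:reduction}. Section~\ref{sec:Q} contains
the proof of Theorem~\ref{thm:C}.

\subsection{Related notions}

A semigroup with a topology has \emph{automatic continuity} if all its
homomorphisms into second countable topological semigroups are continuous. By
pulling back topologies, Theorem~\ref{thm:B} shows that $(\MM_X,\Tmax)$ always has
this property, and that $(\MM_X,\Tpw)$ has it if and only if $X$ is finite or is
non-scattered with a least and a greatest element. For $X=\N$ and $X=\Z$, the
existence of a second countable topology with automatic continuity is listed as
unknown in~\cite{BE}. For $X=\Q$, it is shown in~\cite{PS} that automatic
continuity fails for $\Tpw$ and holds for a certain topology which is strictly
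finer than $\Tmax$ and is not a semigroup topology.

\section{Preliminaries and known facts}\label{sec:prelim}

\subsection{Orders and functions}

Unless stated otherwise, linear orders are countable and nonempty, although the
outer summands of an ordered sum may be empty. Maps between linear orders are
increasing and are composed from right to left. We write $D_{>x}$ for
$\set{d\in D}{d>x}$, and so on. For a closed interval $J=[u,v]$, we put
$r_J(z):=\min(\max(z,u),v)$. The \emph{rank} of a map $s$ is
$\rk s:=|\Img s|\in\{1,2,\dots,\infty\}$.

An order $Y$ is a \emph{quotient} of $X$ if there is an increasing surjection
$p\colon X\to Y$. Every section of $p$ is increasing, and it has cofinal image if
$Y$ has no greatest element.

\begin{notation}\label{not:sharp}
Given $X$, fix for each quotient $Y$ a surjection $p_Y\colon X\to Y$ and a
section $i_Y$, with $p_X=i_X=\id$. For a map $f\colon Y\to Z$ between quotients,
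put $f^\sharp:=i_Zfp_Y\in\MM_X$. Then $(gf)^\sharp=g^\sharp f^\sharp$, and
$f^\sharp=f$ for $f\in\MM_X$.
\end{notation}

\begin{lemma}[cf.~{\cite[Section~2]{PS}}]\label{lem:lift}
Let $f,s\in\MM_X$ agree on a finite set $F$, and let $\Img s\subseteq\Img f$.
Then $s=ft$ for some $t\in\MM_X$ fixing $F$ pointwise.
\end{lemma}
\begin{proof}
Let $i\colon\Img f\to X$ be a section of $f$. If the neighbours of $x\notin F$ in
$F$ are $u<v$, put $t(x):=r_{[u,v]}(is(x))$. Then
$ft(x)=r_{[s(u),s(v)]}(s(x))=s(x)$. If a neighbour is missing, omit the
corresponding bound.
\end{proof}

We use the following three results on countable linear orders.

\begin{theorem}\label{thm:orders}
\hspace{0mm}
\begin{enumerate}
\item \textup{(Landraitis~\cite{Lan}; see also~\cite[Section~3.2]{CCM})} For any
linear orders $Y_1,Y_2,\dots$ there are $m<n$ such that $Y_m$ is a quotient of
$Y_n$.
\item \textup{(\cite[Section~3.1]{CCM})} Every linear order with a least and a
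greatest element is a quotient of every non-scattered order. Every linear order
with a least element is a quotient of~$\Q_{\geq0}$.
\item \textup{(\cite[\S6.7]{Fra})} A scattered order has only countably many
initial segments.
\end{enumerate}
\end{theorem}

\subsection{Segments}

A nonempty initial segment of $X$ is \emph{open} if it has no greatest element.
Open final segments are defined dually. All statements on initial segments have
duals for final segments, which we use without restating them. The set $X$ itself
is counted twice, once as an initial and once as a final segment.

Let $D$ be an open initial segment. We call $x\in D$ \emph{late} in $D$ if for
every closed interval $J\subseteq D_{\geq x}$ and every $y\in D$, the order $J$
is a quotient of some closed interval contained in $D_{>y}$. Points of $D$ above
a late point are late.

\begin{lemma}\label{lem:late}
Every open initial segment $D$ has a late point. If $x$ is late, $y\in D$, and
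$J_1,J_2,\dots$ are closed intervals contained in $D_{\geq x}$, then
$J_1+J_2+\cdots$ is a quotient of $D_{>y}$. In particular, $D_{\geq x}$ is a
quotient of $D_{>y}$.
\end{lemma}
\begin{proof}
If no point is late, we can recursively choose closed intervals $K_n\subseteq D$
and points $y_n\in D$ such that $K_n\subseteq D_{>y_m}$ for all $m<n$, and $K_n$
is not a quotient of any closed interval in $D_{>y_n}$. This contradicts
Theorem~\ref{thm:orders}(i).

Now let $x$ be late. Choose a cofinal sequence $y=y_0<y_1<\cdots$ in $D$ such that
$(y_{k-1},y_k]$ contains a closed interval $K_k$ with quotient $J_k$. Using
$r_{K_k}$, we can map $(y_{k-1},y_k]$ onto $J_k$, and hence $D_{>y}$ onto
$J_1+J_2+\cdots$. For the last claim, take $J_k=[x_{k-1},x_k]$, where
$x=x_0<x_1<\cdots$ is cofinal in $D$.
\end{proof}

\subsection{Topologies}

We call a topology on a semigroup \emph{admissible} if it is second countable and
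shift-continuous. The join of two admissible topologies is admissible, as is the
pullback of an admissible topology along a semigroup homomorphism. Second
countable topologies are determined by their convergent sequences.

Recall that $G_\delta$ subspaces and countable sums of Polish spaces are Polish.
The join of countably many Polish topologies which all contain a common Polish
topology is Polish as well~\cite[Lemma~13.3]{Kec}.

\subsection{Coarsest topology}

The following argument is well known~\cite{EJMMMP,EJMPP,PS}.

\begin{proposition}\label{prop:coarsest}
Let $X$ be a linear order of any cardinality. Every $T_1$ shift-continuous
topology on $\MM_X$ contains $\Tpw$. If $X$ is uncountable, no such topology is
second countable.
\end{proposition}
\begin{proof}
We may assume that there are $a<b$ in $X$. Let $c_x$ be the constant map with
value $x$. Given an initial segment $A$, let $h$ have value $a$ on $A$ and value
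$b$ elsewhere. Then $\set{s}{s(x)\in A}=\set{s}{hsc_x=c_a}$ and its complement
$\set{s}{hsc_x=c_b}$ are both closed. Taking $A=X_{\leq y}$ and $A=X_{<y}$ shows
that $\set{s}{s(x)=y}$ is open. For fixed $x$, these sets are nonempty and
pairwise disjoint.
\end{proof}

\section{Finest topology -- strategy and definitions}\label{sec:strategy}

\begin{definition}
The \emph{boundedness type} of $s\in\MM_X$ is the set $\tau(s)\subseteq\{-,+\}$
which contains $+$ if and only if $\Img s$ has no upper bound in $X$, and
contains $-$ if and only if $\Img s$ has no lower bound in $X$. We put
$\Omega:=\tau(\id)$ and $\MM^\sigma:=\set{s\in\MM_X}{\tau(s)=\sigma}$ for
$\sigma\subseteq\Omega$.

For a nonempty initial segment $D$, let $s[D]$ be the initial segment generated
by $s(D)$; dually for final segments.
\end{definition}

It is immediate that
\begin{equation}\label{eq:hom}
\tau(st)=\tau(s)\cap\tau(t)\qquad\text{and}\qquad (st)[D]=s[t[D]].
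\end{equation}
Moreover, each $\MM^\sigma$ is $\Tpw$-dense: above any given point $x$, we may
replace $s(z)$ by $s(x)$ or by $\max(s(x),z)$, and dually below.

\begin{definition}
If $X$ is not scattered, let $\Tmax$ be generated by $\Tpw$ and the sets
$\MM^\sigma$. If $X$ is scattered, let $\Tmax$ be generated by the sets
$\set{s}{s[D]=E}$, where $D$ and $E$ are both nonempty initial segments or both
nonempty final segments.
\end{definition}

\begin{lemma}\label{lem:Tmax}
$\Tmax$ is a second countable semigroup topology containing $\Tpw$. If $X$ is
scattered, then $\Tmax$ is Polish.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:hom}, Theorem~\ref{thm:orders}(iii) and
$s[X_{\leq x}]=X_{\leq s(x)}$. Let $X$ be scattered. For fixed $D$, the sets
$\set{s}{s[D]=E}$ partition $\MM_X$ into countably many sets which are $G_\delta$
in $\Tpw$. Adding them to $\Tpw$ gives a countable sum of Polish spaces, and
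$\Tmax$ is the join of these countably many topologies.
\end{proof}

Let $\I$ be the set of dyadic rationals in $[0,1]$, and let $\EE$ be the monoid
of all $s\in\MM_\I$ which fix $0$ and $1$. Our main technical results are as
follows. The first is used to prove the second.

\begin{proposition}\label{prop:interval}
Every admissible topology on $\EE$ is contained in $\Tpw$.
\end{proposition}

\begin{proposition}\label{prop:finest}
Every admissible topology on $\MM_X$ is contained in $\Tmax$.
\end{proposition}

\begin{proposition}\label{prop:reduction}
Let $X$ be non-scattered, and let $\TT$ be a regular Baire topology on $\MM_X$
with $\Tpw\subseteq\TT\subseteq\Tmax$. Then $\TT=\Tpw$.
\end{proposition}

\begin{proposition}\label{prop:many}
If $X$ is infinite and scattered, then $\MM_X$ has a strictly decreasing infinite
sequence of Polish semigroup topologies.
\end{proposition}

\begin{proof}[Proof (of Theorems~\ref{thm:A} and~\ref{thm:B} given
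Propositions~\ref{prop:finest}--\ref{prop:many})]
Theorem~\ref{thm:B} is the combination of Lemma~\ref{lem:Tmax} and
Proposition~\ref{prop:finest}. Theorem~\ref{thm:A}(i) is trivial for finite $X$.
If $X$ is not scattered and $\TT$ is an admissible metrisable Baire topology,
then $\Tpw\subseteq\TT\subseteq\Tmax$ by Propositions~\ref{prop:coarsest}
and~\ref{prop:finest}, so Proposition~\ref{prop:reduction} applies.
Theorem~\ref{thm:A}(ii) follows from Proposition~\ref{prop:many}.
\end{proof}

\section{Branching and the dyadic interval}\label{sec:branching}

\subsection{The Branching Lemma}

In this subsection, $M$ is a monoid with an admissible topology. The following
notion substitutes for joint continuity.

\begin{definition}
A sequence $(t_n)$ in $M$ converges \emph{strongly} to $t$ if $t_nu_n\to tu$ and
$u_nt_n\to ut$ whenever $u_n\to u$. A sequence $V_1\supseteq V_2\supseteq\cdots$ of
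subsets of $M$ \emph{shrinks to $1$} if every sequence $t_n\in V_n$ has a
subsequence converging strongly to $1$.
\end{definition}

Constant sequences converge strongly. Strong convergence implies convergence, and
it is preserved by termwise products and by passing to subsequences.

\begin{lemma}\label{lem:shrink}
Suppose that $(V_n)$ shrinks to $1$, and let $O$ be an open neighbourhood of
$s\in M$. Then there are $k$ and an open $U\ni s$ with $V_kU\subseteq O$ and
$UV_k\subseteq O$.
\end{lemma}
\begin{proof}
Let $(U_n)$ be a decreasing basis of open neighbourhoods of $s$. If the claim
fails, there are $t_n\in V_n$ and $u_n\in U_n$ such that $t_nu_n\notin O$ or
$u_nt_n\notin O$. Along a suitable subsequence, both products converge to $s$, a
contradiction.
\end{proof}

We write $2^\omega$ for the set of binary sequences $\xi=(\xi(1),\xi(2),\dots)$,
and $\xi|k\in2^k$ for the word formed by the first $k$ entries.

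\begin{lemma}[Branching Lemma]\label{lem:branching}
Let $a_\eta,b_\eta\in M$ be given for all $\eta\in2^\omega$. Then there are
$\xi,\xi_1,\xi_2,\ldots\in2^\omega$ and $k_1<k_2<\cdots$ such that
\begin{enumerate}
\item $k_n$ is the first position at which $\xi_n$ differs from $\xi$;
\item for every $h\in M$, the sequence $a_{\xi_n}hb_{\xi_n}$ converges strongly to
$a_\xi hb_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\OO$ be the topology on $M$ generated by the sets $\set{t}{tB\subseteq B'}$
and $\set{t}{Bt\subseteq B'}$, where $B,B'$ range over a countable basis of the
given topology. Convergence in $\OO$ implies strong convergence. Indeed, let
$t_n\to t$ in $\OO$, let $u_n\to u$, and let $tu\in B'$. By shift-continuity there
is a basic set $B\ni u$ with $tB\subseteq B'$, and hence
$t_nu_n\in t_nB\subseteq B'$ for almost all $n$. The other side is symmetric.

Give $2^\omega$ the coarsest topology which contains the product topology and
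makes $\eta\mapsto a_\eta$ and $\eta\mapsto b_\eta$ continuous with respect to
$\OO$. This space is second countable and uncountable, so some point $\xi$ is the
limit of a sequence of points $\xi_n\neq\xi$. This sequence satisfies~(ii), and a
subsequence of it satisfies~(i).
\end{proof}

We record a consequence of~(i):
\begin{equation}\label{eq:branch}
\text{if }k\geq k_m,\text{ then }\xi_m|k\neq\xi|k\text{ and }\xi_m|k\neq\xi_n|k
\text{ for all }n\neq m.
\end{equation}

\subsection{Neighbourhoods of the identity}

Let $F_k:=\I\cap2^{-k}\Z$, and let $S_k\subseteq\EE$ be the pointwise stabiliser
of $F_k$. For $\nu\in2^k$, let $I_\nu$ be the closed interval of length $2^{-k}$
with left endpoint $\sum_{j\leq k}\nu(j)2^{-j}$.

\begin{lemma}\label{lem:identity}
Let $M$ be a monoid with an admissible topology, and let $\theta\colon\EE\to M$
be a monoid homomorphism. Then the sets $\theta(S_k)$ shrink to $1$.
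\end{lemma}
\begin{proof}
The elements of $\I$ are exactly the numbers in $[0,1]$ with a finite expansion
in base~$4$. For $\eta\in2^\omega$ and $\nu\in2^k$, let $I_\nu^\eta$ be the closed
interval of length $4^{-k}$ with left endpoint
$\sum_{j\leq k}(2\nu(j)+\eta(j))4^{-j}$. For $y\in\I$, let $a_\eta(y)$ be the
probability that
\[
\sum_{j\geq1}(2\varepsilon_j+\eta(j))4^{-j}\leq y,
\]
where the $\varepsilon_j$ are independent fair bits. This distribution has no
atoms. It gives mass $2^{-k}$ to each $I_\nu^\eta$ with $\nu\in2^k$, and mass $0$
to all other intervals $[m4^{-k},(m+1)4^{-k}]$. Hence $a_\eta\in\EE$, the
endpoints of $I^\eta_\nu$ are mapped to those of $I_\nu$, and every point which is
not interior to any $I^\eta_\nu$ with $\nu\in2^k$ is mapped into $F_k$. In
particular, $a_\eta$ is surjective. Let $b_\eta\in\EE$ be a section of it.

Apply the Branching Lemma to $\theta(a_\eta),\theta(b_\eta)$, and put
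$\JJ_n:=\{I_\nu^{\xi_n}:\nu\in2^{k_n}\}$. By~\eqref{eq:branch}, the intervals in
$\bigcup_n\JJ_n$ have pairwise disjoint interiors, and on each $J\in\JJ_m$ the maps
$a_\xi$ and $a_{\xi_n}$ for $n\neq m$ are constant.

Now let $t_k\in S_k$ be given for all $k$. Define $h$ by
\[
h:=r_J\,b_{\xi_n}t_{k_n}a_{\xi_n}\qquad\text{on the interior of }J\in\JJ_n,
\]
and as the identity at all remaining points. Each of the intervals $J$ is mapped
increasingly into itself, so $h\in\EE$, and $a_\xi h=a_\xi$. We claim that
$a_{\xi_n}h=t_{k_n}a_{\xi_n}$. On the interior of $J=I^{\xi_n}_\nu\in\JJ_n$, this
holds because $a_{\xi_n}r_J=r_{I_\nu}a_{\xi_n}$ and $t_{k_n}(I_\nu)\subseteq I_\nu$.
At every other point $y$, we have $a_{\xi_n}h(y)=a_{\xi_n}(y)\in F_{k_n}$, and this
value is fixed by $t_{k_n}$.

Thus $a_{\xi_n}hb_{\xi_n}=t_{k_n}$ and $a_\xi hb_\xi=\id$. Consequently,
$\theta(t_{k_n})$ converges strongly to~$1$.
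\end{proof}

\subsection{Density of the surjections}

Fix an admissible topology $\TT$ on $\EE$. By Lemmas~\ref{lem:identity}
and~\ref{lem:shrink}, every neighbourhood of $\id$ contains some $S_k$. Hence, if
$O$ is open and $ab\in O$, then $aS_kb\subseteq O$ for some $k$.

\begin{lemma}\label{lem:enlarge}
Let $f\in O\in\TT$, and let $J\subseteq\I\setminus\{0,1\}$ be a nonempty open
interval. There is $f'\in O$ such that $\Img f'\setminus J=\Img f\setminus J$ and
$\Img f'$ contains a nondegenerate subinterval of~$J$.
\end{lemma}
\begin{proof}
Choose $k$ with $S_kf\subseteq O$, and choose $u<v$ in $J$ with
$(u,v)\cap F_k=\emptyset$. Compose $f$ on the left with the element of $S_k$ which
maps $(u,v)$ to $u$ and fixes all other points. In this way we may assume that
$\Img f\cap(u,v)=\emptyset$.

Put $D:=f^{-1}[0,u]$; then $0\in D$ and $1\notin D$. As $\I$ is dense, $D$ has no
greatest element or $\I\setminus D$ has no least element. By symmetry, assume the
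former. The order
\[
W:=D+(u,v)+(\I\setminus D)
\]
is isomorphic to $\I$. Let $b\colon\I\to W$ be the inclusion of the outer
summands. Let $a\colon W\to\I$ be given by $f$ on the outer summands and by the
identity on the middle one. Then $ab=f$. Identifying $W$ with $\I$, we obtain a
finite set $F\subseteq W$ such that $agb\in O$ for all automorphisms $g$ of $W$
fixing $F$ pointwise.

Choose $d\in D$ and $w$ in the middle summand such that the interval $(d,w)$ of
$W$ misses $F$. Let $g$ be an automorphism which is the identity outside this
interval and sends some point of $D$ into the middle summand. Then the image of
$f':=agb$ is the union of $\Img f$ and a nonempty initial segment of $(u,v)$.
\end{proof}

\begin{lemma}\label{lem:dense}
The surjective maps are $\TT$-dense in $\EE$.
\end{lemma}
\begin{proof}
Let $U_1,U_2,\dots$ be a basis consisting of nonempty sets, and enumerate $\I$. We
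construct nondegenerate closed intervals $K_\nu\subseteq\I$ for all binary words
$\nu$, starting with $K_\emptyset=\I$, and maps $f_k\in U_k$ such that
\begin{itemize}
\item $K_{\nu0}<K_{\nu1}$ are disjoint subintervals of $K_\nu$;
\item for $\nu\in2^k$, the interval $K_\nu$ omits the $k$-th element of $\I$ and is
contained in $\Img f_k$.
\end{itemize}
At step $k$, pick two disjoint open subintervals omitting the $k$-th element
inside each interval of the previous step. Then apply Lemma~\ref{lem:enlarge}
with $O=U_k$ successively to these $2^k$ open intervals.

Given $y\in\I$, take $k$ such that $y$ lies in no $K_\nu$ with $\nu\in2^k$, and put
\[
c(y):=2^{-k}\,\bigl|\{\nu\in2^k:K_\nu<y\}\bigr|.
\]
This does not depend on $k$ and defines $c\in\EE$. For every word $\nu$, the map
$c$ sends the endpoints of $K_\nu$ to those of $I_\nu$. Applying this to all
extensions of $\nu$ gives $c(K_\nu)=I_\nu$. Therefore $cf_k$ is surjective for
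every $k$.

Let $O$ be nonempty and open. Since $c$ has a section in $\EE$, the open set
$\set{s}{cs\in O}$ is nonempty. It thus contains some $U_k$, and $cf_k\in O$.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:interval})]
Passing to a join, we may assume that the admissible topology $\TT$ contains
$\Tpw$. Let $s\in O\in\TT$. By Lemmas~\ref{lem:identity} and~\ref{lem:shrink},
there are $k$ and an open $U\ni s$ with $US_k\subseteq O$. By
Lemma~\ref{lem:dense}, $U$ contains a surjection $f$ which agrees with $s$ on
$F_k$. By Lemma~\ref{lem:lift}, every element of $\EE$ which agrees with $s$ on
$F_k$ lies in $fS_k\subseteq O$.
\end{proof}

\section{Every admissible topology is contained in $\Tmax$}\label{sec:tails}

Throughout this section, $X$ is a countable linear order and $\TT$ is an
admissible topology on $\MM_X$. Convergence and open sets in $\MM_X$ refer to
$\TT$ unless we say otherwise.

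\subsection{Changing a map on a tail}

Consider two ordered sums
\[
Y=Y_-+Y_1+Y_2+\cdots+Y_+\qquad\text{and}\qquad Z=Z_-+Z_1+Z_2+\cdots+Z_+,
\]
where each $Z_k$ with $k\geq1$ has a least and a greatest element. Their
\emph{expansions} $\tilde Y$ and $\tilde Z$ are obtained by replacing the $k$-th
summand with $2^k$ consecutive copies of it, for all $k\geq1$.

\begin{lemma}\label{lem:block}
Suppose that $Y,Z,\tilde Y,\tilde Z$ are quotients of $X$. Let
$f,f_1,f_2,\ldots\colon Y\to Z$ map each summand into the corresponding summand.
Assume that all these maps agree on $Y_-$ and $Y_+$, and that for each $k$ almost
all $f_n$ agree with $f$ on $Y_k$. Then a subsequence of $(f_n^\sharp)$ converges
strongly to~$f^\sharp$.
\end{lemma}
\begin{proof}
Index the copies of the $k$-th summands by the words in $2^k$, in lexicographic
order. For $\eta\in2^\omega$, let $b_\eta\colon Y\to\tilde Y$ map $Y_k$ identically
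onto its copy with index $\eta|k$. Let $a_\eta\colon\tilde Z\to Z$ map the copy of
$Z_k$ with index $\eta|k$ identically onto $Z_k$, the earlier copies to
$\min Z_k$, and the later ones to $\max Z_k$. Both maps are the identity on the
outer summands.

Apply the Branching Lemma to $a_\eta^\sharp,b_\eta^\sharp$. Choose
$m_1<m_2<\cdots$ such that $f_{m_n}$ agrees with $f$ on $Y_k$ for all $k<k_n$. Let
$h\colon\tilde Y\to\tilde Z$ be given by $f$ on the outer summands. Let it map the
copy of $Y_k$ with index $\nu$ to the copy of $Z_k$ with the same index, by
$f_{m_n}$ if $\nu=\xi_n|k$ for some $n$ with $k_n\leq k$, and by $f$ otherwise.
By~\eqref{eq:branch}, $h$ is well defined and satisfies
$a_{\xi_n}hb_{\xi_n}=f_{m_n}$ and $a_\xi hb_\xi=f$. Hence $f_{m_n}^\sharp$ converges
strongly to $f^\sharp$.
\end{proof}

\begin{notation}
For $s\in\MM_X$, an open initial segment $D$ and $x\in D$, put
\[
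\Var(s,D,x):=\set{s'\in\MM_X}{s'=s\text{ outside }D_{>x},\text{ and }s'[D]=s[D]}
\]
and $V(D,x):=\Var(\id,D,x)$.
\end{notation}

\begin{lemma}[Tail Lemma]\label{lem:tail}
Let $D$ and $E:=s[D]$ be open initial segments, and let $x_1<x_2<\cdots$ be cofinal
in $D$. Then every sequence $s_n\in\Var(s,D,x_n)$ has a subsequence converging
strongly to $s$. In particular, the sets $V(D,x_n)$ shrink to $\id$.
\end{lemma}
\begin{proof}
Put $s_\infty:=s$. Choose $y_1$ late in $D$ such that $w_1:=s(y_1)$ is late in $E$.
Discarding finitely many terms, we may assume that $x_n\geq y_1$ for all $n$. At
each point of $D$ almost all $s_n$ agree with $s$, and each $s_n(D)$ is cofinal in
$E$. So we can alternately choose the terms of cofinal sequences $w_1<w_2<\cdots$
in $E$ and $y_1<y_2<\cdots$ in $D$ such that
\[
w_k\leq s_n(y_k)\leq w_{k+1}\qquad\text{for all }k\geq1\text{ and all }n\leq\infty.
\]
Put $Y_k:=[y_k,y_{k+1}]$ and $W_k:=[w_k,w_{k+1}]$. We form the following sums of
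disjoint copies, bracketing $Z$ in two ways:
\begin{align*}
Y&:=X_{\leq y_1}+Y_1+Y_2+\cdots+(X\setminus D),\\
Z&:=X_{\leq w_1}+(W_1+W_2)+(W_2+W_3)+\cdots+(X\setminus E)\\
&\phantom{:}=(X_{\leq w_1}+W_1)+(W_2+W_2)+(W_3+W_3)+\cdots+(X\setminus E),\\
Z'&:=(X_{\leq w_1}+W_1)+W_2+W_3+\cdots+(X\setminus E).
\end{align*}
By Lemma~\ref{lem:late}, these orders and their expansions are quotients of $X$.
Let $e\colon X\to Y$ send each point to one of its copies, and let $g\colon Z'\to X$
send each copy to its original.

Define $b_n\colon Y\to Z$ using the first bracketing. On the outer summands it is
given by $s$; note that $s(X\setminus D)\subseteq X\setminus E$ because $E$ is open.
A point $y\in Y_k$ is sent to the copy of $s_n(y)$ in the bracket $W_k+W_{k+1}$,
where we take the first summand if $s_n(y)\leq w_{k+1}$.

Define $a_n\colon Z\to Z'$ using the second bracketing. It is the identity on the
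outer summands. It maps $W_k+W_k$ to $W_k$, by $z\mapsto\min(z,s_n(y_k))$ on the
first copy and by $z\mapsto\max(z,s_n(y_k))$ on the second.

Since $s_n(y_k)\leq s_n(y)\leq s_n(y_{k+1})$ for $y\in Y_k$, we have
$s_n=ga_nb_ne=g^\sharp a_n^\sharp b_n^\sharp e^\sharp$ for all $n\leq\infty$.
Lemma~\ref{lem:block} applies to $(b_n)$ with limit $b_\infty$ and to $(a_n)$ with
limit $a_\infty$. Passing to a subsequence twice completes the proof.
\end{proof}

\begin{remark}
For $X=D=\N$ and unbounded $s$, all maps in the last two proofs are unbounded.
These proofs therefore also show that the monoid of unbounded increasing maps on
$\N$ has automatic continuity for $\Tpw$. This is another case left open
in~\cite{BE}.
\end{remark}

Next we show that the same tail works for all maps close to $s$.

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $s\in O\in\TT$, and let $D$ and $E:=s[D]$ be open initial segments. For every
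sufficiently large $x\in D$ there is an open $U\ni s$ such that
$\Var(u,D,x)\subseteq O$ for all $u\in U$ with $u(x)=s(x)$ and $u[D]=E$.
\end{lemma}
\begin{proof}
By the Tail Lemma and Lemma~\ref{lem:shrink}, there is an open $U\ni s$ such that
\[
V(E,s(x))\,U\,V(D,x)\subseteq O
\]
for all sufficiently large $x\in D$. Take such an $x$ which is late in $D$ and for
which $s(x)$ is late in $E$. Let $u$ be as in the statement, and let
$u'\in\Var(u,D,x)$.

By the Tail Lemma applied to $u$, there is $y>x$ in $D$ with
$\Var(u,D,y)\subseteq U$. Lemma~\ref{lem:late} provides surjections
$p\colon D_{>y}\to D_{\geq x}$ and $q\colon E_{>u(y)}\to E_{\geq u(x)}$; let $i$ and $j$
be sections of them. Define three elements of $\MM_X$:
\begin{itemize}
\item $f$ equals $ju'p$ on $D_{>y}$, and $u$ elsewhere;
\item $t$ equals $i$ on $D_{>x}$, and the identity elsewhere;
\item $t'$ equals $q$ on $E_{>u(y)}$, the constant $u(x)$ on $(u(x),u(y)]$, and the
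identity elsewhere.
\end{itemize}
Then $f\in\Var(u,D,y)\subseteq U$, $t\in V(D,x)$ and $t'\in V(E,s(x))$. On $D_{>x}$ we
have $t'ft=qju'pi=u'$, and elsewhere $t'ft=u=u'$. Hence $u'\in O$.
\end{proof}

\subsection{Scattered orders}

\begin{proof}[Proof (of Proposition~\ref{prop:finest} for scattered $X$)]
Let $s\in O\in\TT$. List the open initial and the open final segments of $X$ as
$D_1,D_2,\dots$; the list may be finite. Starting from $U_0:=O$, choose points
$x_j\in D_j$ and open sets $U_j\ni s$ such that
\begin{equation}\label{eq:step}
\Var(u,D_j,x_j)\subseteq U_{j-1}\quad\text{for all }u\in U_j\text{ with }
u(x_j)=s(x_j)\text{ and }u[D_j]=s[D_j].
\end{equation}
If $s[D_j]$ is open, the Exchange Lemma or its dual allows this. Otherwise, choose
$x_j$ such that $s(x_j)$ is the extremal element of $s[D_j]$, and put
$U_j:=U_{j-1}$. This works because then $\Var(u,D_j,x_j)=\{u\}$.

Let $C_j$ be the tail of $D_j$ beyond $x_j$, that is, $(D_j)_{>x_j}$ for an initial
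and $(D_j)_{<x_j}$ for a final segment. We claim that
$F:=X\setminus(C_1\cup\dots\cup C_m)$ is finite for some $m$. If not, there is a
sequence of distinct points which meets each $C_j$ only finitely often. It has a
strictly monotone subsequence, which generates some $D_j$. Almost all terms of
this subsequence lie in $C_j$, a contradiction.

The maps $s'$ which agree with $s$ on $F\cup\{x_1,\dots,x_m\}$ and satisfy
$s'[D_j]=s[D_j]$ for all $j\leq m$ form a $\Tmax$-neighbourhood of $s$. Let $s'$ be
such a map. Put $u_m:=s$, and let $u_{j-1}$ equal $s'$ on $C_j$ and $u_j$ elsewhere.
We show by downward induction that $u_j$ is increasing and lies in $U_j$.

Assume this for some $j\geq1$. At each point, $u_j$ takes the value of $s$ or that
of $s'$. Hence $u_j(x_j)=s(x_j)=s'(x_j)$ and $u_j[D_j]=s[D_j]=s'[D_j]$. It follows that
$u_{j-1}$ is increasing and belongs to $\Var(u_j,D_j,x_j)$, so $u_{j-1}\in U_{j-1}$
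by~\eqref{eq:step}. In the end we obtain $s'=u_0\in O$.
\end{proof}

\subsection{Non-scattered orders}

In this subsection, $X$ is not scattered. We first transfer
Proposition~\ref{prop:interval} to $\MM_X$.

\begin{lemma}\label{lem:local}
Let $C=[x,x']$ or $C=X_{\geq x}$. Suppose that $s_n\to s$ pointwise, that $s_n=s$
outside $C$ for all $n$, and that $\bigcup_ns_n(C)$ is bounded above. Then
$s_n\to s$ in $\TT$.
\end{lemma}
\begin{proof}
Put $s_\infty:=s$ and $y:=s(x)$. If $C=[x,x']$, put $y':=s(x')$; otherwise, let $y'$ be
an upper bound of $\bigcup_ns_n(C)$. Discarding finitely many terms, we may assume
that $s_n(C)\subseteq[y,y']$ for all $n\leq\infty$.

Write $X=L+C+R$ and put $X':=L+\I+R$. This is a quotient of $X$. To see this,
choose a non-scattered interval $[c,c']$ containing $x$, and also $x'$ if
$C=[x,x']$. By Theorem~\ref{thm:orders}(ii), it maps onto $L_{\geq c}+\I+R_{\leq c'}$.
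Extend this map by the identity on $X_{<c}$. On $X_{>c'}$, extend it by the identity
if $C=[x,x']$, and by the constant $1\in\I$ otherwise.

For $g\in\EE$, let $\theta(g)\in\MM_{X'}$ be the extension of $g$ by the identity. The
map $g\mapsto\theta(g)^\sharp$ is a semigroup homomorphism $\EE\to\MM_X$. By
Proposition~\ref{prop:interval}, it is continuous from $\Tpw$ to $\TT$.

Let $C^+$ be $C$ with a new least and a new greatest element. Extend $s_n|_C$ to
$s_n^+\colon C^+\to[y,y']$ by sending the new elements to $y$ and $y'$. Choose
surjections $p\colon\I\to C^+$ and $q\colon\I\to[y,y']$ with sections $i$ and $j$, and
let $g_n\in\EE$ equal $js_n^+p$ on $\I\setminus\{0,1\}$. Then $g_n\to g_\infty$
pointwise. Since $i(C)$ omits $0$ and $1$, we have $qg_ni=s_n$ on $C$.

Let $b\colon X\to X'$ be $i$ on $C$ and the identity on $L\cup R$. Let
$a\colon X'\to X$ be $q$ on $\I$ and $s$ on $L\cup R$. Both maps are increasing, and
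$s_n=a^\sharp\theta(g_n)^\sharp b^\sharp$ for all $n\leq\infty$. The claim follows by
shift-continuity.
\end{proof}

The following is the counterpart of the Exchange Lemma for bounded maps.

\begin{lemma}\label{lem:bounded}
Suppose that $X$ has no greatest element, and let $s\in O\in\TT$. For every
sufficiently large $x\in X$ there is an open $U\ni s$ with the following property.
If $u\in U$ and $u'\in\MM_X$ are bounded above, agree on $X_{\leq x}$, and satisfy
$u(x)=s(x)$, then $u'\in O$.
\end{lemma}
\begin{proof}
By the Tail Lemma and Lemma~\ref{lem:shrink}, there are a late point $x_0$ of $X$ and
an open $U_1\ni s$ with $U_1V(X,x_0)\subseteq O$. Put $m_x(z):=\min(z,x)$. We first
find, for every sufficiently large $x\geq x_0$, an open $U\ni s$ such that
\begin{equation}\label{eq:cut}
um_x\in U_1\quad\text{for all }u\in U\text{ which are bounded above and satisfy }
u(x)=s(x).
\end{equation}
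If $s$ is bounded above, then $sm_x\in U_1$ for all sufficiently large $x$ by
Lemma~\ref{lem:local}, and we take $U:=\set{u}{um_x\in U_1}$. If $s$ is unbounded
above, choose $w$ and an open $U\ni s$ with $V(X,w)U\subseteq U_1$, and let
$s(x)\geq w$. Given $u$ as in~\eqref{eq:cut} with upper bound $z$, let $t$ map
$[s(x),z]$ to $s(x)$ and fix all other points. Then $t\in V(X,w)$, so
$um_x=tu\in U_1$.

Now let $u,u'$ be as in the statement. For $y>x$, Lemma~\ref{lem:late} yields
$p_y\in\MM_X$ which is the identity on $X_{\leq x}$, is constant on $[x,y]$, and maps
$X_{>y}$ onto $X_{\geq x}$. It has a section $i_y\in V(X,x)$. As $y$ runs through an
increasing cofinal sequence, $u'p_y$ converges pointwise to $u'm_x=um_x$. These maps
have a common upper bound, so the convergence holds in $\TT$ by
Lemma~\ref{lem:local}. Thus $u'p_y\in U_1$ for some $y$, and $u'=u'p_yi_y\in O$.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:finest} for non-scattered $X$)]
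Let $s\in O\in\TT$ and $\sigma:=\tau(s)$. There are $x\in X$ and an open $U\ni s$ such
that $O$ contains every element of $\MM^\sigma$ which agrees on $X_{\leq x}$ with some
$u\in U\cap\MM^\sigma$ satisfying $u(x)=s(x)$. If $X$ has a greatest element, take it
as $x$ and put $U:=O$. Otherwise, use the Exchange Lemma with $D=X$ if $+\in\sigma$,
and Lemma~\ref{lem:bounded} if $+\notin\sigma$. The dual statement, applied to $U$ in
place of $O$, yields $x'\leq x$ and an open $U'\ni s$.

Let $s_n\to s$ in $\Tmax$. We may assume that all $s_n$ lie in $\MM^\sigma$ and agree
with $s$ at $x$ and $x'$. Let $u_n$ equal $s_n$ on $[x',x]$ and $s$ elsewhere. Let $v_n$
equal $s_n$ on $X_{\leq x}$ and $s$ elsewhere. Both maps lie in $\MM^\sigma$. For almost
all $n$, Lemma~\ref{lem:local} gives $u_n\in U'$, hence $v_n\in U$, and hence
$s_n\in O$.
\end{proof}

\section{From the finest topology to the Polish ones}\label{sec:reduction}

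\subsection{Reduction to the pointwise topology}

This step follows the idea of~\cite[Section~5.3]{PS}.

\begin{proof}[Proof (of Proposition~\ref{prop:reduction})]
Suppose first that $\MM^\sigma$ is $\TT$-dense for some $\sigma$. We claim that every
$\TT$-neighbourhood $O$ of a point $s\in\MM^\sigma$ is a $\Tpw$-neighbourhood of $s$. By
regularity, we may assume that $O$ is $\TT$-closed. As $\TT\subseteq\Tmax$, there is
$W\in\Tpw$ with $s\in W\cap\MM^\sigma\subseteq O$. Since $W$ is $\TT$-open, it lies in the
$\TT$-closure of $W\cap\MM^\sigma$. Hence $W\subseteq O$.

It remains to show that every $\MM^\sigma$ is $\TT$-dense. If $+\in\Omega$, then for each
$y\in X$ the set $\set{s}{\Img s\subseteq X_{\leq y}}$ is $\Tpw$-closed. Its
$\Tmax$-interior is empty, since above any given point we can redefine $s$ to be a
constant greater than $y$. So this set is nowhere dense in $\TT$. Together with the
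dual statement, this shows that $\MM^\Omega$ is comeagre in $\TT$, and hence
$\TT$-dense.

By the claim, every nonempty $\TT$-open set now has nonempty $\Tpw$-interior. It
therefore meets each of the $\Tpw$-dense sets $\MM^\sigma$.
\end{proof}

\begin{remark}
Neither hypothesis on $\TT$ can be dropped when $\Omega\neq\emptyset$. The semigroup
topology $\Tmax$ is metrisable. The semigroup topology generated by $\Tpw$ and
$\MM^\Omega$ is Hausdorff, and it is Baire because $\MM^\Omega$ is a dense open Polish
subspace. Both differ from $\Tpw$.
\end{remark}

\subsection{Infinitely many Polish topologies}

\begin{proof}[Proof (of Proposition~\ref{prop:many})]
For $n\geq1$, the set $J_n:=\set{s}{\rk s\leq n}$ is a $\Tpw$-closed ideal. Let $\TT_n$
be generated by $\Tpw$ and the $\Tmax$-open sets disjoint from $J_n$. Its
neighbourhoods are those of $\Tpw$ at points of $J_n$, and those of $\Tmax$ at all
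other points. Composition is continuous at $(s,t)$ if $st\in J_n$ because
$\Tpw\subseteq\TT_n$, and if $st\notin J_n$ because then $s,t\notin J_n$.

The complement of $J_n$ is a countable union of $\Tpw$-clopen sets $W$. For each of
them, the sum of $(W,\Tmax)$ and $(\MM_X\setminus W,\Tpw)$ is Polish by
Lemma~\ref{lem:Tmax}. The join of these topologies is $\TT_n$, which is therefore
Polish.

Clearly $\TT_n\supseteq\TT_{n+1}$. Since $X$ is infinite, we may assume by symmetry that
it has an open initial segment $D$. Let $x_1<x_2<\cdots$ be cofinal in $D$. Given
$r\geq1$, let $s$ map $D$ onto $\{x_1,\dots,x_r\}$ and $X\setminus D$ to $x_{r+1}$. Let
$s_k$ have value $x_{r+1}$ on $D_{>x_k}$ and agree with $s$ elsewhere. Then $s_k\to s$
pointwise, but $s_k[D]\neq s[D]$ for all $k$. So $s_k\to s$ in $\TT_n$ if and only if
$\rk s\leq n$. A suitable choice of $r$ gives $\rk s=n+1$, whence
$\TT_n\neq\TT_{n+1}$.
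\end{proof}

\section{All second countable $T_1$ topologies for the rationals}\label{sec:Q}

In this section, $X=\Q$, and $P$ is the set of the four subsets of
$\Omega=\{-,+\}$. Note that maps of finite rank have type $\emptyset$, and that each
type contains injective maps.

\begin{definition}
A \emph{pattern} consists of a quasi-order $\sqsubseteq$ on $P$ and subsets
$R_1\supseteq R_2\supseteq\cdots$ of $P$ such that
\begin{enumerate}[label=(P\arabic*)]
\item $\sigma\sqsubseteq\sigma'$ implies $\sigma\cap\pi\sqsubseteq\sigma'\cap\pi$ for all
$\pi\in P$;
\item if $\sigma\in R_n$, and $\sigma'\subseteq\sigma$ or $\sigma\sqsubseteq\sigma'$, then
$\sigma'\in R_n$;
\item $\bigcap_nR_n=\set{\sigma}{\emptyset\sqsubseteq\sigma}$.
\end{enumerate}
For $s\in\MM_\Q$, put $R(s):=R_n$ if $\rk s=n<\infty$, and
$R(s):=\set{\sigma}{\tau(s)\sqsubseteq\sigma}$ if $\rk s=\infty$.
\end{definition}

\begin{proposition}\label{prop:patterns}
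Each pattern determines a second countable Hausdorff semigroup topology on $\MM_\Q$
in which
\begin{equation}\label{eq:pattern}
s_k\to s\quad\Longleftrightarrow\quad s_k\to s\text{ pointwise, and }\tau(s_k)\in R(s)
\text{ for almost all }k.
\end{equation}
This is a bijection from the patterns onto the admissible $T_1$ topologies on
$\MM_\Q$.
\end{proposition}

\begin{proof}[Proof (of Theorem~\ref{thm:C} given Proposition~\ref{prop:patterns})]
There are finitely many quasi-orders on $P$, and the sequence $(R_n)$ is eventually
constant. So there are only countably many patterns. To obtain infinitely many, let
$\sqsubseteq$ be equality, and for each $m$ put $R_n:=P$ for $n\leq m$ and
$R_n:=\{\emptyset\}$ for $n>m$.
\end{proof}

\begin{lemma}\label{lem:allornothing}
Let $\TT$ be an admissible $T_1$ topology on $\MM_\Q$, and let $s$ lie in the
$\TT$-closure of $\MM^\sigma$. Then every sequence in $\MM^\sigma$ which converges
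pointwise to $s$ also converges to $s$ in $\TT$.
\end{lemma}
\begin{proof}
We know that $\Tpw\subseteq\TT\subseteq\Tmax$. Let $s\in O\in\TT$. For finite
$F\subseteq\Q$, let $V_F$ be the set of maps in $\MM^\Omega$ fixing $F$ pointwise.

\textit{Step 1: there are a finite $F$ and an open $U\ni s$ with $UV_F\subseteq O$.}
By the Tail Lemma, its dual and Lemma~\ref{lem:shrink}, there are $x'<x$ and an open
$U_1\ni s$ with $U_1V^-V^+\subseteq O$. Here $V^+:=V(\Q,x)$, and $V^-$ is the dual set for
$x'$. Identify $\I$ with $[x',x]$, and let $\theta\colon\EE\to\MM_\Q$ extend maps by the
identity. By Lemmas~\ref{lem:identity} and~\ref{lem:shrink}, we have
$U\theta(S_k)\subseteq U_1$ for some $k$ and some open $U\ni s$. For the set
$F\subseteq[x',x]$ corresponding to $F_k$, we have $V_F\subseteq\theta(S_k)V^-V^+$.

\textit{Step 2: choice of a map in $U\cap\MM^\sigma$.}
By Lemma~\ref{lem:bounded} and its dual, there are points $x_-<F<x_+$ and an open
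$U'\ni s$ with the following property. If $u\in U'\cap\MM^\sigma$ agrees with $s$ at $x_-$
and $x_+$, then $U$ contains the map $u^*$ obtained from $u$ by making it constant
beyond $x_\pm$ in each direction $\pm\notin\sigma$. Put $F':=F\cup\{x_-,x_+\}$. As $s$ is in
the closure of $\MM^\sigma$, we can choose such a $u$ agreeing with $s$ on $F'$. Then
$u^*\in U\cap\MM^\sigma$. Since $\TT\subseteq\Tmax$, there is a finite $G\supseteq F'$ such
that $U$ contains every element of $\MM^\sigma$ which agrees with $u^*$ on $G$.

\textit{Step 3: $O$ contains every $s'\in\MM^\sigma$ which agrees with $s$ on $F'$.}
Let $H$ be the convex hull of $\Img s'$ in $\Q$. Then $\Img u^*\subseteq H$: in a direction
belonging to $\sigma$, the set $H$ is unbounded, and in any other direction $u^*$ is
bounded by $s(x_\pm)\in H$. Apply Theorem~\ref{thm:orders}(ii) and its dual to the closed
intervals and rays into which $G$ divides $\Q$. This gives a surjection
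$f\colon\Q\to H$ which agrees with $u^*$ on $G$. It has type $\sigma$, so $f\in U$.

By Lemma~\ref{lem:lift}, $s'=ft$ for some $t$ fixing $F'$ pointwise. If $H$ has no
greatest element, then $t$ is unbounded above, because $\Img(ft)$ is cofinal in $H$.
Otherwise, $f$ and $s'$ both have the constant value $\max H$ on some ray
$\Q_{\geq z_0}$ with $z_0>x_+$, and there we may replace $t(z)$ by $\max(t(z),z)$. Treating
the other direction in the same way, we arrange that $t\in V_F$. Hence
$s'\in UV_F\subseteq O$.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:patterns})]
\textbf{From patterns to topologies.} Choose $n_0$ such that
$R_n=\set{\sigma}{\emptyset\sqsubseteq\sigma}$ for all $n\geq n_0$, and put
\[
A(s):=\set{s'}{\rk s'\geq\min(\rk s,n_0)\text{ and }\tau(s')\in R(s)}.
\]
There are finitely many such sets, and $s\in A(s)$. Let $s'\in A(s)$. If $\rk s'\geq n_0$,
then $R(s')=\set{\sigma}{\tau(s')\sqsubseteq\sigma}\subseteq R(s)$. Otherwise,
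$\rk s\leq\rk s'<n_0$, and again $R(s')\subseteq R(s)$. So $A(s')\subseteq A(s)$. In the
topology generated by $\Tpw$ and all $A(s)$, the sets $W\cap A(s)$ with $s\in W\in\Tpw$
therefore form a neighbourhood basis at $s$. Since lower bounds on the rank are
$\Tpw$-open conditions, \eqref{eq:pattern} holds.

For joint continuity, we have to check that $\sigma\in R(s)$ and $\sigma'\in R(t)$ imply
$\sigma\cap\sigma'\in R(st)$. If $s$ and $t$ have infinite rank, then
$\tau(st)\sqsubseteq\sigma\cap\sigma'$ by~(P1), which suffices by~(P3). If one of them has
finite rank $n$, then $\sigma\cap\sigma'\in R_n\subseteq R(st)$ by~(P2) and $\rk(st)\leq n$.

As each $\MM^\sigma$ is $\Tpw$-dense, \eqref{eq:pattern} gives
\begin{equation}\label{eq:R}
R(s)=\{\sigma\in P:s\in\overline{\MM^\sigma}\}.
\end{equation}
Hence the topology determines the pattern.

\textbf{From topologies to patterns.} Let $\TT$ be admissible and $T_1$, so that
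$\Tpw\subseteq\TT\subseteq\Tmax$, and define $R(s)$ by~\eqref{eq:R}.
Lemma~\ref{lem:allornothing} yields~\eqref{eq:pattern}. It remains to see that $R$ comes
from a pattern. Shift-continuity gives
\begin{equation}\label{eq:shiftR}
\sigma\in R(s)\quad\Longrightarrow\quad\tau(a)\cap\sigma\cap\tau(b)\in R(asb).
\end{equation}
Let $\tau(s')=\tau(s)$ and $\rk s'\leq\rk s$. On any finite set, $s'$ agrees with $asb$ for
suitable $a,b\in\MM^\Omega$. So $s'$ is a limit of such maps in $\Tmax$, and hence in $\TT$.
By~\eqref{eq:shiftR}, we get $R(s)\subseteq R(s')$. In particular, $R(s)$ depends only on the
type and the rank of $s$.

Let $R_n$ be the value of $R$ on the maps of rank $n$, and write $\sigma\sqsubseteq\sigma'$ if
$\MM^\sigma\subseteq\overline{\MM^{\sigma'}}$. Then $\sqsubseteq$ is a quasi-order under which
each $R(s)$ is upward closed. By the previous paragraph,
$R(s)=\set{\sigma}{\tau(s)\sqsubseteq\sigma}$ for all $s$ of infinite rank, and
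$R_n\supseteq R_{n+1}\supseteq\set{\sigma}{\emptyset\sqsubseteq\sigma}$. Every map of type
$\emptyset$ is a $\Tmax$-limit of maps of finite rank, which completes the proof of~(P3).
Finally, apply~\eqref{eq:shiftR} with $b=\id$ and an injective map $a$ of type $\pi$. Since
$\rk(as)=\rk s$, we obtain~(P1) and the remaining part of~(P2).
\end{proof}

\end{document}
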